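\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\bpoint}[1]{\vspace{3mm}\par\noindent\refstepcounter{subsection}{\bf \thesubsection.} {\bf #1.} }
\newcommand{\tpoint}[1]{\vspace{3mm}\par\noindent\refstepcounter{subsection}{\bf \thesubsection.} {\em #1. ---} }
\newcommand{\question}[2]{\vspace{2mm}\par\noindent{\bf Question #1.} {\em #2}\vspace{2mm}\par}
\newcommand{\bpf}{\vspace{2mm}\par\noindent{\em Proof. }}
\newcommand{\epf}{\qed\vspace{2mm}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\proj}{\mathbb P}
\newcommand{\oh}{\mathcal O}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Schubert conditions without rational solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many lines in $\proj^d$ are needed so that no subspace of codimension two meets them all? Fancsali and Sziklai showed that the answer is $2d-1$ over an algebraically closed field and at least $\lfloor 3d/2\rfloor$ over any field. We prove that it is exactly $\lfloor 3d/2\rfloor$ over $\Q$, and over every infinite finitely generated field. The method is to make the conditions collide over a ramified extension of a discrete valuation ring.

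Over the same fields we construct lossless rank extractors for rank $r$ in dimension $n$, and the corresponding strong subspace designs, with $(r(n-r)+n-\gcd(r,n))/2$ in place of the bound $r(n-r)$ that is optimal over algebraically closed fields. Over rational function fields in enough variables, $O(n\sqrt r)$ subspaces suffice. We also show that phase retrieval in $\Q(i)^m$ takes exactly $3m-2$ measurements.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Meeting a fixed subspace of codimension $r$ is one condition on an $r$-plane in $n$-space. Over an algebraically closed field, any $r(n-r)$ such conditions have a common solution. Over another field the solutions may all be irrational, and we ask how early this can happen. The question has been studied in finite geometry and in pseudorandomness, and we recall it, with our answers, in Section~\ref{qa}. The main tool is a specialization theorem (Theorem~\ref{main}), proved in Section~\ref{pf} and applied in Section~\ref{app}. Section~\ref{gen} treats general subspaces by intersection theory.

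\bpoint{Notation and method}
Fix a field $F$ and integers $1\le r<n$. An {\em $r$-plane} is a linear subspace of dimension $r$. Given subspaces $W_1,\dots,W_N\subset F^n$ of codimension $r$, a {\em transversal} is an $r$-plane $U$ with $U\cap W_i\ne0$ for all $i$. Put
\[
N_F(r,n)=\min\{N:\ \text{some } W_1,\dots,W_N \text{ have no transversal defined over } F\}.
\]
When $F$ has a discrete valuation, we write $\oh$ for the valuation ring, $\pi$ for a uniformizer and $k$ for the residue field.

We choose the $W_i$ so that, after adjoining a root of $\pi$ and rescaling the coordinates, they all specialize to one point of a curve in the Grassmannian. A transversal then specializes to an $r$-plane having contact of order at least $N$ with that curve. Many such $r$-planes exist. But the limit of an $F$-rational transversal must also be graded, and it is enough to rule out the graded ones.

\section{Questions and answers}\label{qa}

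\bpoint{The known bounds}
For every infinite field $F$,
\begin{equation}\label{known}
1+\sum_{l=1}^r\left\lceil\frac{n-r}{l}\right\rceil\ \le\ N_F(r,n)\ \le\ 1+r(n-r).
\end{equation}
The lower bound is due to Fancsali and Sziklai \cite{fs1,fs2}; we recall its proof in Section~\ref{lower}. The upper bound comes from Wronskian constructions \cite{fss,gk,fs2}, which refine those of \cite{gr,fsh}. It is an equality when $F$ is algebraically closed, because $r(n-r)$ hyperplane sections of the Grassmannian have a common point. Fancsali and Sziklai left open where the truth lies for other fields.

\bpoint{Lines in higgledy-piggledy position}
A finite set of lines in $\proj^d_F$ is in {\em higgledy-piggledy position} if every $F$-rational hyperplane is spanned by its intersections with these lines. For infinite $F$, this holds exactly when no $F$-rational subspace of codimension two meets all the lines \cite{fs1}. By duality the least size of such a set is $N_F(2,d+1)$, and \eqref{known} becomes
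\[
\lfloor 3d/2\rfloor\ \le\ N_F(2,d+1)\ \le\ 2d-1 .
\]

\question{1}{Is the lower bound attained in every dimension, over some field?}

Over finite fields it is known to be attained in small dimensions: by four lines in $\proj^3$, six in $\proj^4$ and seven in $\proj^5$ (see \cite{fs1,den,bcmp}). We know of no earlier construction, over any field, with $(2-\epsilon)d$ lines for fixed $\epsilon>0$ and arbitrarily large $d$.

\tpoint{Theorem}\label{lines}
{\em Let $d\ge2$, and suppose $F$ has a discrete valuation whose residue field has more than $d$ elements. Then
\[
N_F(2,d+1)=\lfloor 3d/2\rfloor .
\]}

The hypothesis holds for all $d$ when $F$ is a number field, or the function field of a positive-dimensional variety over any field. Indeed these fields have discrete valuations with infinite or arbitrarily large residue fields. It holds for $\Q_\ell$ when $\ell>d$. Explicit lines over $\Q$ are given in Section~\ref{explicit}. Their complex transversals form a variety of dimension at least $\lceil d/2\rceil-2$.

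It would not be enough to assume that $F$ is not algebraically closed. If $d$ is a power of two, the Grassmannian of lines in $\proj^d$ has odd degree, so $N_\R(2,d+1)=2d-1$.

\bpoint{Rank extractors and subspace designs}
Write $W_i$ as the kernel of an $r\times n$ matrix $A_i$. There is no transversal exactly when every $n\times r$ matrix $X$ of rank $r$ has $\det(A_iX)\neq0$ for some $i$. Such a collection is called a {\em lossless rank extractor}, or lossless rank condenser \cite{gr,fg}. A family of subspaces is a {\em strong $(r,B)$ subspace design} if $\sum_i\dim(U\cap W_i)\le B$ for every $r$-plane $U$. In codimension $r$, the designs of Guruswami and Kopparty \cite{gk} have $B=r(n-r)$. Over algebraically closed fields this cannot be improved for large families \cite{fs2,bcdz}.

\question{2}{Can $r(n-r)$ be lowered by a constant factor over other fields?}

Set
\begin{equation}\label{B}
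B(r,n)=\sum_{l=1}^r\left\lceil\frac{l(n-r)}{r}\right\rceil=\frac{r(n-r)+n-\gcd(r,n)}{2}.
\end{equation}
The two expressions agree because the fractional parts of the numbers $-ln/r$, for $1\le l\le r$, add up to $(r-\gcd(r,n))/2$.

\tpoint{Theorem}\label{design}
{\em Suppose $F$ has a discrete valuation whose residue field has more than $\binom{n-1}{r-1}$ elements. Then there are subspaces $W_z\subset F^n$ of codimension $r$, indexed by $z\in\oh$, such that every $r$-plane $U\subset F^n$ satisfies
\[
\sum_{z\in\oh}\dim(U\cap W_z)\le B(r,n).
\]
In particular $N_F(r,n)\le B(r,n)+1$.}

\vspace{2mm}
We have $B(r,n)<r(n-r)$ whenever $2\le r\le n-2$. The ratio tends to $1/2$ as $r$ and $n-r$ grow.

\bpoint{Bounds valid over all fields}
For $2\le r\le n/2$, the two sides of \eqref{known} have orders $n\log r$ and $nr$.

\question{3}{Is there a lower bound of order $r(n-r)$ that holds over every field?}

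There is not.

\tpoint{Theorem}\label{generic}
{\em Let $F=k(t_1,t_2,\dots)$ be a rational function field in infinitely many variables over any field $k$. Then
\[
N_F(r,n)\le\left\lceil 2\sqrt{n\,r(n-r)}\right\rceil .
\]}

For $r=n/2$ this replaces $n^2/4$ by $n^{3/2}$. Finitely many variables suffice for each $(r,n)$.

\bpoint{Phase retrieval}
Let $E$ be $\C$ or $\Q(i)$. Linear forms $\varphi_1,\dots,\varphi_N$ on $E^m$ {\em do phase retrieval} if the numbers $|\varphi_\nu(a)|$ determine every $a\in E^m$ up to a scalar of absolute value one. Finkelstein \cite{fin} showed that $N\ge3m-2$ is necessary over $\C$. Heinosaari, Mazzarella and Wolf \cite{hmw} raised this by topological methods to $4m-O(\log m)$. Over $\Q(i)$ the first bound is the right one.

\tpoint{Proposition}\label{phase}
{\em For $m\ge2$, the least number of linear forms that do phase retrieval on $\Q(i)^m$ is $3m-2$.}

\bpoint{What remains open}
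Our methods do not determine $N_F(2,n)$ when $F$ is finite or $F=\R$. For $r\ge3$ our upper bounds meet the lower bound in \eqref{known} only in special cases, such as $N_\Q(3,6)=7$.

\section{The specialization theorem, and its proof}\label{pf}

\bpoint{The two ingredients}
The first ingredient is that when Schubert conditions collide along a curve, their limit is a condition on the order of vanishing of a determinant. This goes back to Eisenbud and Harris \cite{eh}, and counting the zeros of such a determinant is also the basis of \cite{fsh,gk}.

The second is the principle behind Eisenstein's criterion: terms whose valuations are distinct modulo $\Z$ cannot cancel. Geometrically, a rational point of a ramified twist specializes to a fixed point of the twisting group.

To use both at once, the curve must be stable under that group. It does not have to be stable under a torus, so the exponents in its parametrization matter only modulo the order of the group. This freedom is the source of the saving.

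\bpoint{Setup}\label{setup}
Let $F$ have a discrete valuation $v$, with $v(\pi)=1$. Fix an integer $m\ge1$, {\em column weights} $w_0,\dots,w_{n-1}\in\{0,\dots,m-1\}$ and {\em row weights} $u_0,\dots,u_{r-1}\in\Z$. The column weights grade $k^n$: the piece of degree $a$ is spanned by the basis vectors $e_j$ with $w_j=a$. A subspace is {\em graded} if it is the sum of its intersections with these pieces.

Let $M(s)$ be an $r\times n$ matrix over $\oh[s]$ whose $(i,j)$ entry involves only powers $s^e$ with
\[
e\equiv w_j-u_i\pmod m .
\]
Write $\overline M(s)$ for its reduction to $k[s]$. Define a matrix $A(z)$ over $F[z]$ by replacing each term $c\,s^e$ of the $(i,j)$ entry with
\[
c\,\pi^{(e+u_i-w_j)/m}\,z^e .
\]

\tpoint{{\bf Specialization theorem}}\label{main}
{\em Suppose that for every graded $r$-plane $\overline U\subset k^n$, the polynomial $\det(\overline M(s)|_{\overline U})$ is nonzero and vanishes to order at most $B$ at $s=0$. Then every $r$-plane $U\subset F^n$ satisfies
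\[
\sum_{z\in\oh}\dim\bigl(U\cap\ker A(z)\bigr)\le B .
\]}

\bpf
Let $F'=F(\tau)$, where $\tau^m=\pi$. This extension has degree $m$, and $v$ extends to it by
\[
v\Bigl(\sum_{a=0}^{m-1}x_a\tau^a\Bigr)=\min_a\bigl(v(x_a)+a/m\bigr)\qquad(x_a\in F).
\]
Its valuation ring $\oh'$ again has residue field $k$. With $D=\diag(\tau^{-w_j})$, the definition of $A$ says that
\begin{equation}\label{rescale}
A(z)=\diag(\tau^{u_i})\,M(\tau z)\,D .
\end{equation}
Let $\Lambda=D(U\otimes F')\cap\oh'^{\,n}$. This is a direct summand of $\oh'^{\,n}$ of rank $r$, so its reduction is an $r$-plane $\overline U\subset k^n$.

\vspace{2mm}
{\em Step 1: $\overline U$ is graded.}
An element of $\Lambda$ can be written as $y=\sum_{a=0}^{m-1}y_a$, where $y_a=\tau^aDx_a$ and $x_a\in U$. The $j$th coordinate of $y_a$ is zero or has valuation in $(a-w_j)/m+\Z$. For fixed $j$ these cosets are distinct, so there is no cancellation, and each $y_a$ lies in $\Lambda$. The $j$th coordinate of $y_a$ can be a unit only if $w_j=a$. Hence the reductions of the $y_a$ are the graded components of the reduction of $y$, and they lie in $\overline U$.

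\vspace{2mm}
{\em Step 2: the conditions collide.}
Let $Y$ be an $n\times r$ matrix whose columns form a basis of $\Lambda$, and put
\[
g(s)=\det(M(s)Y)\in\oh'[s].
\]
By Step 1 and the hypothesis, its reduction $\overline g$ is nonzero and has order at most $B$ at $s=0$.

Let $z_1,\dots,z_N\in\oh$ be distinct, and put $b_\nu=\dim(U\cap\ker A(z_\nu))$. By \eqref{rescale}, the square matrix $M(\tau z_\nu)Y$ has corank $b_\nu$. So $g$ vanishes to order at least $b_\nu$ at $\tau z_\nu$. The monic polynomial $\prod_\nu(s-\tau z_\nu)^{b_\nu}$ therefore divides $g$ in $\oh'[s]$. Reducing modulo $\tau$, we find that $s^{\sum b_\nu}$ divides $\overline g$. Thus $\sum b_\nu\le B$.
\epf

\section{Applications}\label{app}

We take $m=n$ and $w_j=j$ until Section~\ref{phasepf}. The graded $r$-planes are then the coordinate planes, and the hypothesis of Theorem~\ref{main} becomes a statement about matchings.

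\bpoint{Matchings on a circle}
Put $u_i=\lfloor in/r\rfloor$ for all $i\in\Z$. For $0\le i<r$ and $0\le j<n$, let $e_{ij}$ be the least nonnegative residue of $j-u_i$ modulo $n$. One may picture $r$ nearly equally spaced points $u_i$ on a circle of length $n$, with $e_{ij}$ the clockwise distance from $u_i$ to $j$.

\tpoint{Lemma}\label{match}
{\em For every $r$-element subset $I\subset\{0,\dots,n-1\}$ there is a bijection $\sigma:\{0,\dots,r-1\}\to I$ with
\[
\sum_i e_{i,\sigma(i)}\le B(r,n).
\]}

\bpf
List $I+n\Z$ as an increasing sequence $(j_i)_{i\in\Z}$. Then $j_{i+r}=j_i+n$, and also $u_{i+r}=u_i+n$. Let $h$ be the least integer such that $j_{i+h}\ge u_i$ for all $i$; it exists by periodicity. Define $\sigma(i)$ to be the residue of $j_{i+h}$ modulo $n$. Then $\sigma$ is a bijection onto $I$, and $e_{i,\sigma(i)}\le j_{i+h}-u_i$.

By minimality of $h$, there is an index $c$ with $j_{c+h-1}\le u_c-1$. Since the $j_i$ are increasing integers, $j_{c+h-l}\le u_c-l$ for all $l\ge1$. The quantity $j_{i+h}-u_i$ has period $r$ in $i$, so we may sum it over $i=c-1,\dots,c-r$. This gives
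\[
\sum_i e_{i,\sigma(i)}\le\sum_{l=1}^r(u_c-l-u_{c-l})\le\sum_{l=1}^r\left(\left\lceil\frac{ln}{r}\right\rceil-l\right)=B(r,n).
\]
\epf

\bpoint{Designs: proof of Theorem~\ref{design}}\label{designpf}
Let $M(s)=(c_{ij}s^{e_{ij}})$. First regard the $c_{ij}$ as indeterminates over $k$. In the maximal minor of $M(s)$ with column set $I$, distinct bijections $\sigma$ contribute distinct monomials in the $c_{ij}$. By Lemma~\ref{match}, some power $s^e$ with $e\le B(r,n)$ therefore has a nonzero coefficient $P_I\in k[c_{ij}]$.

Each $P_I$ has degree at most one in each variable, and involves only the $c_{ij}$ with $j\in I$. So $\prod_IP_I$ has degree at most $\binom{n-1}{r-1}<|k|$ in each variable. It is therefore nonzero at some point with coordinates in $k$. Lift these coordinates to elements $c_{ij}\in\oh$.

Theorem~\ref{main} now applies with $B=B(r,n)$. The kernel of $A(z)$ has codimension at most $r$, and we take $W_z$ to be any subspace of it that has codimension exactly $r$ in $F^n$. Since $\oh$ is infinite, we can select $B(r,n)+1$ of the indices $z$. The corresponding subspaces have no transversal over $F$.
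\epf

\bpoint{Lines: proof of Theorem~\ref{lines}}\label{lower}
We first recall the argument of \cite{fs1,fs2} for the lower bound in \eqref{known}. The claim is that any $\sum_{l=1}^r\lceil(n-r)/l\rceil$ subspaces of codimension $r$ have a transversal over $F$.

The first $\lceil(n-r)/r\rceil=\lfloor(n-1)/r\rfloor$ of them contain a common nonzero vector $x$. If $r=1$, we are done. Otherwise discard every subspace that contains $x$. The images of the others in $F^n/Fx$ have codimension $r-1$. By induction on $r$ they have a transversal, and its preimage in $F^n$ meets all of the original subspaces.

Now take $r=2$ and $n=d+1$. The lower bound in \eqref{known} and the upper bound in Theorem~\ref{design} are both equal to
\[
1+(d-1)+\left\lceil\frac{d-1}{2}\right\rceil=\left\lfloor\frac{3d}{2}\right\rfloor ,
\]
and $\binom{n-1}{r-1}=d$.
\epf

\bpoint{Explicit lines over $\Q$}\label{explicit}
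Let $n=d+1$ and $h=\lfloor n/2\rfloor$, and choose a prime $\ell>n$. For an integer $z$, define two vectors with coordinates indexed by $0\le j<n$:
\[
\alpha(z)_j=z^j,\qquad
\beta(z)_j=\begin{cases}\ell\,(j+1)\,z^{\,j-h+n}&\text{if } j<h,\\ (j+1)\,z^{\,j-h}&\text{if } j\ge h.\end{cases}
\]
These are the rows of $A(z)$ in Section~\ref{designpf}, for the $\ell$-adic valuation and the coefficients $c_{0j}=1$, $c_{1j}=j+1$. For $j<j'$, the corresponding minor of $M(s)$ is
\[
(j'+1)\,s^{\,e_{0j}+e_{1j'}}-(j+1)\,s^{\,e_{0j'}+e_{1j}} .
\]
Its lowest coefficient is $j'+1$, $-(j+1)$ or $j'-j$, and each of these is a unit at $\ell$. So Lemma~\ref{match} gives the hypothesis of Theorem~\ref{main}.

It follows that for {\em any} $\lfloor3d/2\rfloor$ distinct integers $z$, the lines $\langle\alpha(z),\beta(z)\rangle$ are in higgledy-piggledy position over $\Q$, and even over $\Q_\ell$. These spans really are distinct lines, since otherwise fewer lines would suffice.

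\bpoint{Phase retrieval: proof of Proposition~\ref{phase}}\label{phasepf}
Regard $\Q(i)^m$ as $\Q^{2m}$. The kernel of a nonzero $\Q(i)$-linear form $\varphi$ has codimension two. Every pair of vectors can be written as $a=x+iy$, $b=x-iy$, and then
\[
|\varphi(a)|^2-|\varphi(b)|^2=-4\im\bigl(\overline{\varphi(x)}\,\varphi(y)\bigr).
\]
Moreover, $a=ub$ with $|u|=1$ if and only if $x$ and $y$ are linearly dependent over $\Q$. (For $u\ne1$, the number $i(1+u)/(1-u)$ is rational.) If $x$ and $y$ are independent, the right side above vanishes exactly when their span meets $\ker\varphi$. So nonzero forms do phase retrieval if and only if their kernels have no transversal over $\Q$. By \eqref{known}, at least $3m-2$ forms are needed.

For the construction, choose a prime $\ell>m$ with $\ell\equiv3\pmod4$, and use the $\ell$-adic valuation. Then $k(i)$ is a field. Give weight $j$ to the real and imaginary parts of the coordinate $x_j$, for $0\le j<m$, and weight zero to both rows. Let the rows of $M(s)$ be the real and imaginary parts of
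\[
\sum_{j=0}^{m-1}x_j\,s^j(1+i\,j\,s^m).
\]
There are two kinds of graded $2$-planes in $k(i)^m$. The first is a whole piece of weight $j$, on which the determinant has order $2j\le3m-3$. The second is spanned by nonzero elements $\xi$ and $\eta$ of the pieces of weights $j<j'$. With $c=\overline\xi\eta\ne0$, the determinant is then
\[
s^{j+j'}\bigl(\im c+(j'-j)(\re c)\,s^m+jj'(\im c)\,s^{2m}\bigr).
\]
This is nonzero, of order at most $j+j'+m\le3m-3$. By Theorem~\ref{main}, the forms
\[
\varphi_z(x)=\sum_{j=0}^{m-1}x_j\,z^j(1+i\,j\,\ell\,z^m),\qquad z=1,\dots,3m-2,
\]
do phase retrieval.
\epf

\section{Transversals to general subspaces}\label{gen}

\bpoint{The index}
Let $k$ be any field. Let $T$ be the affine space of $N$-tuples $(A_1,\dots,A_N)$ of $r\times n$ matrices, and let $K=k(T)$. The subspaces $W_\nu=\ker A_\nu\subset K^n$ have codimension $r$. Their {\em index} is the greatest common divisor of the degrees of the finite extensions of $K$ over which they have a transversal. It is zero if there are no such extensions.

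Let $G$ be the Grassmannian of $r$-planes in $k^n$, with tautological subbundle $S$ and quotient bundle $Q$. Write $\sigma_\lambda$ for the Schubert classes, so that $\sigma_a=c_a(Q)$. We compute the index by the usual Franchetta argument: the universal family is a vector bundle over a variety whose Chow ring is known.

\tpoint{Proposition}\label{index}
{\em The index is the greatest common divisor of the numbers
\[
\int_G\sigma_\lambda\,\sigma_{a_1}\cdots\sigma_{a_N},\qquad a_1,\dots,a_N\ge1,\quad \lambda\text{ arbitrary}.
\]}

\bpf
Let $P$ be the variety of tuples $(U,L_1,\dots,L_N)$, where $U\in G$ and each $L_\nu\subset U$ is one-dimensional. It is the $N$-fold fibre product of $\proj(S)$ over $G$. Put $h_\nu=c_1(L_\nu^*)$, and let $J\subset P\times T$ be defined by $A_\nu|_{L_\nu}=0$ for all $\nu$. Thus $J$ is the kernel of a surjection of vector bundles on $P$, from the trivial bundle $P\times T$ to $\bigoplus_\nu(L_\nu^*)^{\oplus r}$.

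The generic fibre $J_K$ of $J\to T$ is projective over $K$. It has a point over an extension of $K$ exactly when a transversal exists over that extension. So the index generates the group of degrees of zero-cycles on $J_K$.

Restriction to the generic fibre is a surjection $A_{\dim T}(J)\to A_0(J_K)$ of Chow groups. Since $J\to P$ is a vector bundle, $A_{\dim T}(J)$ is generated by the classes $[J|_Y]$, where $Y\subset P$ is a subvariety of dimension $Nr$ \cite[Theorem~3.3]{ful}. Inside $Y\times T$, the variety $J|_Y$ is the zero scheme of a regular section of $\bigoplus_\nu(L_\nu^*)^{\oplus r}$. Its generic fibre therefore has degree $\int_Y\prod_\nu h_\nu^r$ \cite[Proposition~14.1]{ful}.

By the projective bundle formula, the Chow ring of $P$ is spanned by the classes $\sigma_\lambda\prod_\nu h_\nu^{b_\nu}$ with $b_\nu\ge0$. Pushing forward to $G$ gives
\[
\int_P\sigma_\lambda\prod_\nu h_\nu^{r+b_\nu}=\int_G\sigma_\lambda\prod_\nu\sigma_{b_\nu+1},
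\]
and the proposition follows.
\epf

For $p=2$, the next argument is familiar from estimates for the cup-length of real Grassmannians; see \cite{hil,sto}.

\tpoint{Proposition}\label{divisible}
{\em Let $q\ge n$ be a power of a prime $p$. If
\begin{equation}\label{ineq}
\sum_{\nu=1}^N\left\lceil\frac{\nu}{q-1}\right\rceil>r(n-r),
\end{equation}
then the index is divisible by $p$. In particular, there is no transversal over $K$.}

\bpf
The Chow ring of $G$ modulo $p$ injects into that of the complete flag variety. The Chern roots $x_1,\dots,x_n$ there satisfy $\prod_j(X-x_j)=X^n$, so $x_j^n=0$. For $a\ge1$, the class $\sigma_a$ is an integer polynomial in the $x_j$ with no constant term. Hence $\sigma_a^q\equiv0\pmod p$.

Suppose $\sigma_{a_1}\cdots\sigma_{a_N}\not\equiv0\pmod p$, where $1\le a_1\le\dots\le a_N$. Then no value occurs $q$ times among the $a_\nu$, so $a_\nu\ge\lceil\nu/(q-1)\rceil$. Also $\sum a_\nu\le\dim G=r(n-r)$. This contradicts \eqref{ineq}. So $p$ divides all the numbers in Proposition~\ref{index}.
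\epf

\bpoint{Proof of Theorem~\ref{generic}}
Take $N=\lceil2\sqrt{n\,r(n-r)}\rceil$, and let $q$ be the power of two with $n\le q<2n$. The left side of \eqref{ineq} is greater than $N^2/(4n)\ge r(n-r)$. So the general subspaces $W_1,\dots,W_N$ have no transversal over $K$.

We may identify $F$ with a purely transcendental extension of $K$. A transversal over $F$ would involve finitely many of the additional variables. As $K$ is infinite, a general substitution for these variables would give a transversal over $K$.
\epf

\bpoint{Remark}
When $r=2$ and $n$ is a power of $p$, we may take $q=n$. Then \eqref{ineq} holds exactly for $N\ge\lfloor3(n-1)/2\rfloor$. In these dimensions, the general configuration of the size in Theorem~\ref{lines} has no transversal even over extensions of degree prime to $p$.

\begin{thebibliography}{BCMP}

\bibitem[BCMP]{bcmp} D.~Bartoli, A.~Cossidente, G.~Marino and F.~Pavese, {\em On cutting blocking sets and their codes}, Forum Math. {\bf 34} (2022).

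\bibitem[BCDZ]{bcdz} J.~Brakensiek, Y.~Chen, M.~Dhar and Z.~Zhang, {\em From random to explicit via subspace designs with applications to local properties and matroids}, preprint, 2025.

\bibitem[D]{den} L.~Denaux, {\em Higgledy-piggledy sets in projective spaces of small dimension}, Electron. J. Combin. {\bf 29} (2022).

\bibitem[EH]{eh} D.~Eisenbud and J.~Harris, {\em Divisors on general curves and cuspidal rational curves}, Invent. Math. {\bf 74} (1983).

\bibitem[FS1]{fs1} Sz.~L.~Fancsali and P.~Sziklai, {\em Lines in higgledy-piggledy arrangement}, Electron. J. Combin. {\bf 21} (2014).

\bibitem[FS2]{fs2} Sz.~L.~Fancsali and P.~Sziklai, {\em Higgledy-piggledy subspaces and uniform subspace designs}, Des. Codes Cryptogr. {\bf 79} (2016).

\bibitem[Fi]{fin} J.~Finkelstein, {\em Pure-state informationally complete and ``really'' complete measurements}, Phys. Rev. A {\bf 70} (2004).

\bibitem[FG]{fg} M.~A.~Forbes and V.~Guruswami, {\em Dimension expanders via rank condensers}, Proc. APPROX/RANDOM 2015.

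\bibitem[FSS]{fss} M.~A.~Forbes, R.~Saptharishi and A.~Shpilka, {\em Hitting sets for multilinear read-once algebraic branching programs, in any order}, Proc. STOC 2014.

\bibitem[FSh]{fsh} M.~A.~Forbes and A.~Shpilka, {\em On identity testing of tensors, low-rank recovery and compressed sensing}, Proc. STOC 2012.

\bibitem[Fu]{ful} W.~Fulton, {\em Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem[GR]{gr} A.~Gabizon and R.~Raz, {\em Deterministic extractors for affine sources over large fields}, Combinatorica {\bf 28} (2008).

\bibitem[GK]{gk} V.~Guruswami and S.~Kopparty, {\em Explicit subspace designs}, Combinatorica {\bf 36} (2016).

\bibitem[HMW]{hmw} T.~Heinosaari, L.~Mazzarella and M.~M.~Wolf, {\em Quantum tomography under prior information}, Comm. Math. Phys. {\bf 318} (2013).

\bibitem[H]{hil} H.~Hiller, {\em On the cohomology of real Grassmannians}, Trans. Amer. Math. Soc. {\bf 257} (1980).

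\bibitem[S]{sto} R.~E.~Stong, {\em Cup products in Grassmannians}, Topology Appl. {\bf 13} (1982).

\end{thebibliography}
\end{document}
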